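\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2}}

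\begin{document}

\title{Uniruled divisors on fibered varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 14D06; Secondary: 14E30, 14J32, 14K10}
\keywords{Rational curve, uniruled divisor, augmented irregularity, abelian scheme, semi-flat metric}

\begin{abstract}
Let $X$ be a normal projective variety with vanishing augmented irregularity, fibered in curves or surfaces that are not of general type. We prove that the rational curves in the fibers cover a divisor of $X$. Nothing is assumed about the singularities or the canonical class of $X$, and the statement is false in every relative dimension greater than two. The proof rests on a structure theorem valid in all relative dimensions: if there is no such divisor, then a quasi-\'etale cover of $X$ is an abelian scheme, which accounts for all covering families of abelian varieties in the fibers.
\end{abstract}

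\maketitle

\section*{Introduction}

Degenerate fibers are a natural source of rational curves on a fibered variety. This suggests looking for global conditions on a variety $X$ of dimension $n$ that force a fibration $\phi\colon X\to B$ to contract many rational curves. Diverio, Fontanari and Martinelli \cite{DFM16} found rational curves on manifolds with finite fundamental group carrying a genus one fibration with $K_X\sim\phi^*L$. Anella \cite[Theorem 0.1]{Ane18} proved that the contracted rational curves cover a divisor when $X$ is log terminal, the augmented irregularity $\tilde q(X)$ vanishes, $\dim B=n-1$ and $K_X\sim\phi^*L$ with $L$ Cartier. In \cite{Ane19} he extended this to klt pairs with $K_X+\Delta\equiv\phi^*L$. Worse singularities, and some fibrations that are not relatively minimal, are left open in \cite[Section 4]{Ane19}.

We remove the assumptions on the singularities and on the canonical class, and we determine the relative dimensions in which the statement holds.

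\begin{theorem}\label{main}
Let $X$ be a normal projective variety of dimension $n\geq 2$ with $\tilde q(X)=0$. Let $\phi\colon X\to B$ be a surjective morphism with $\dim B\in\{n-1,n-2\}$ whose general fiber is not of general type. Then some prime divisor of $X$ is covered by rational curves contracted by $\phi$.

On the other hand, whenever $2\leq b\leq n-3$ there is a fibration $\phi\colon X\to B$ between projective manifolds of dimensions $n$ and $b$, with $\tilde q(X)=0$ and $K_X\sim\phi^*L$ for a Cartier divisor $L$, that contracts no rational curve.
\end{theorem}

The first assertion comes from a description, in every relative dimension and with no condition on $\tilde q(X)$, of the morphisms for which the conclusion fails. The expression \emph{swept out over $B$} is explained in Definition \ref{swept}. The abelian varieties in it are only required to map rationally to $X$, and many of them may pass through a general point. The base $B$ may be a point.

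\begin{theorem}\label{structure}
Let $X$ be a normal projective variety of dimension $n\geq2$ and $\phi\colon X\to B$ a surjective morphism. Suppose that no prime divisor of $X$ is covered by rational curves contracted by $\phi$. Then there are a finite Galois quasi-\'etale cover $X'\to X$ and a factorization $X'\to T\to B$, with $T$ normal and projective and $X'\to T$ an abelian scheme (possibly of relative dimension zero), such that:
\begin{enumerate}
\item $T$ is not swept out over $B$ by abelian varieties;
\item if $X$ is swept out over $B$ by abelian varieties of dimension $g$, then the geometric generic fiber of $X'\to T$ has an abelian subvariety of dimension $g$.
\end{enumerate}
\end{theorem}

The closest earlier results of this kind, besides those of Anella, concern manifolds. Broder and Campana \cite{BC24}, following H\"oring \cite{Hor13}, obtain an abelian scheme from an Iitaka fibration whose general fibers are birational to \'etale quotients of abelian varieties, provided that no fiber contains a rational curve. Lazi\'c and Peternell \cite{LP18} describe the manifolds without rational curves that are covered by elliptic curves, and they find uniruled divisors on Calabi--Yau and hyperk\"ahler manifolds covered by elliptic curves. General Calabi--Yau hypersurfaces were treated by Voisin \cite{Voi04}.

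In Section \ref{higher} we deduce the following positive results in higher relative dimension.

\begin{theorem}\label{anydim}
Let $X$ be a normal projective variety of dimension $n\geq 2$ with $\tilde q(X)=0$, and $\phi\colon X\to B$ a surjective morphism. Suppose that $X$ is swept out over $B$ by abelian varieties of dimension $g$. Then some prime divisor of $X$ is covered by rational curves contracted by $\phi$ in each of the following cases:
\begin{enumerate}
\item $g\leq 2$ or $g\geq n-1$;
\item the algebraic fundamental group of $X_{\rm reg}$ is finite;
\item $X$ is log canonical and $-K_X$ is nef;
\item $B$ is a curve and the general fiber of $\phi$ is log canonical with nef anticanonical class.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{structure} has three parts. First we show that translations by torsion points act regularly on finite covers of $X$. This turns a covering family of abelian varieties into a \emph{finite} morphism from an abelian scheme with projective base onto $X$. For related regularity statements see \cite{Kol25}, and for the known link between non-uniruled fiber components and good reduction see \cite{Zon14,BC24}. Next we compare the different members of the family through a point. The solution of a suitable Monge--Amp\`ere equation is semi-flat, in the sense of \cite{GSVY90}, for all of them at once, and this forces the moduli of each member to be constant along the others. Finally we descend the translation vector fields, by the argument of Hwang, Kebekus and Peternell \cite{HKP06}.

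\section{Fibrations swept out by abelian varieties}

\subsection{Definitions and notations}
We work over $\C$. Varieties are irreducible and quasi-projective, and $B$ is always projective. For singularities we follow \cite{KM98}. We say that the general fiber of a morphism is of general type if the desingularizations of its components are. The translation by a point $a$ of an abelian variety is written $t_a$.

\begin{definition}
A finite surjective morphism of normal varieties is a \emph{quasi-\'etale cover} if it is \'etale in codimension one. The \emph{augmented irregularity} $\tilde q(X)$ of a normal projective variety is the supremum of $q(X')=h^1(X',\Oh_{X'})$ over its quasi-\'etale covers $X'$.
\end{definition}

\begin{definition}
A variety $V$ with a morphism to $B$ is \emph{uniruled over $B$} if there is a dominant, generically finite rational map $\Proj^1\times V_0\dashrightarrow V$ whose composition with $V\to B$ factors through $V_0$.
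\end{definition}

This is a birational property, and it passes to images under generically finite dominant maps over $B$. For projective $V$ it means that $V$ is covered by rational curves contracted in $B$. It is enough to have such a curve through a very general point. For a normal projective variety $X$ with a surjective morphism $\phi\colon X\to B$ we consider the condition
\begin{equation}\tag{$\star$}\label{star}
\text{neither $X$ nor any prime divisor of $X$ is uniruled over $B$.}
\end{equation}
It is inherited by normal finite covers of $X$. If $\dim X\geq2$ and $X$ is uniruled over $B$, then so is some prime divisor, as one sees by cutting $V_0$. Hence \eqref{star} is the hypothesis of Theorem \ref{structure}.

\begin{lemma}\label{exceptional}
Let $Y$ be a log terminal variety with a morphism to $B$. Every exceptional prime divisor over $Y$ is uniruled over $B$.
\end{lemma}

\begin{proof}
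Take a projective log resolution $Y'\to Y$ on which the divisor appears, with reduced exceptional divisor $E$. For small rational $\varepsilon>0$ the divisor $K_{Y'}+(1-\varepsilon)E$ is $\Q$-linearly equivalent over $Y$ to an effective divisor with support $E$. Its minimal model program with scaling over $Y$ terminates \cite{BCHM10}, and contracts every component of $E$ by the negativity lemma. The exceptional divisor of each divisorial step is covered by contracted rational curves \cite[Theorem 1]{Kaw91}.
\end{proof}

\begin{definition}\label{swept}
We say that $X$ is \emph{swept out over $B$ by abelian varieties} of dimension $g\geq1$ if there are an abelian scheme $\sA\to S$ of relative dimension $g$ over a variety $S$, a morphism $S\to B$, and a dominant rational map $\sA\dashrightarrow X$ over $B$ that is generically finite on the general fiber of $\sA\to S$.
\end{definition}

After cutting $S$ by general hyperplanes, $\sA\dashrightarrow X$ is generically finite. So the definition amounts to giving a finitely generated field $K\supseteq\C(B)$, an abelian variety $A$ of dimension $g$ over $K$, and a finite extension $\C(X)\subseteq K(A)$ of fields over $\C(B)$. By spreading out, it holds as soon as a component of the geometric generic fiber of $\phi$ is swept out by abelian varieties of dimension $g$. Recall also that the geometric generic fiber is isomorphic, as an abstract scheme, to a very general fiber.

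\begin{remark}\label{moduli}
Abelian varieties of a given dimension, with a polarization of given degree and a level three structure, have a quasi-projective fine moduli space \cite[Chapter 7]{MFK94}. We denote it by $\sM$ and the universal family by $\sU\to\sM$. The determinant $\lambda$ of the Hodge bundle is ample on $\sM$. The universal cover of each component of $\sM$ is a Siegel space, hence a bounded domain. So every holomorphic map $\C\to\sM$ is constant.
\end{remark}

Let $p\colon\sA\to T$ be a polarized abelian scheme of relative dimension $g$ over a smooth variety. Over a small ball $U\subset T$, it is the quotient of $\C^g\times U$, with coordinates $(z,t)$, by the lattices $\Pi(t)\Z^{2g}$, where $\Pi$ is a holomorphic matrix. The \emph{Betti coordinates} $x\in\R^{2g}$ are defined by $z=\Pi(t)x$. They are real analytic, and $\R$-linear in $z$. The \emph{Betti form} $\theta$ is the $2$-form with constant coefficients in the $dx_l$ that represents the polarization on each fiber; see \cite[Section 2]{CGHX21}. It is closed and globally defined, and
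\begin{equation}\label{betti}
\theta=i\sum_{j,k}h_{jk}(t)\,\alpha_j\wedge\overline{\alpha}_k,\qquad \alpha=\Pi\,dx=dz-(d\Pi)x,
\end{equation}
with $(h_{jk})$ positive definite. Thus $\theta$ is a semipositive $(1,1)$-form and $\theta^{g+1}=0$.

Suppose that the polarization is given by a line bundle $L$ that is symmetric on the fibers, and let $e$ be the zero section. Then
\begin{equation}\label{class}
c_1(L)=[\theta]+p^*c_1(e^*L)\quad\text{in }H^2(\sA,\R).
\end{equation}
Indeed, the difference of the two sides vanishes on the fibers and is multiplied by $4$ under $[2]^*$. By the Leray spectral sequence, the only eigenvalues of $[2]^*$ on the classes that vanish on the fibers are $1$ and $2$.

\subsection{Finite covers by abelian schemes}
We fix a very ample divisor $H$ on $X$.

\begin{definition}
A \emph{good cover} of $X$ is a finite surjective morphism $\pi\colon\sA\to X$ over $B$, where $p\colon\sA\to T$ is an abelian scheme with level three structure over a normal projective $B$-variety, and $\pi^*H$ is symmetric on every fiber of $p$. We polarize $\sA$ by $\pi^*H$ and write $c\colon T\to\sM$ for the classifying morphism.
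\end{definition}

\begin{proposition}\label{goodcover}
Suppose that $X\to B$ satisfies \eqref{star}. Let $A$ be an abelian variety of dimension $g\geq 1$ over a finitely generated field $K\supseteq\C(B)$, and let $\C(X)\subseteq K(A)$ be a finite extension over $\C(B)$. For a finite extension $K'$ of $K$, let $W_{K'}$ be the normalization of $X$ in $K'(A)$. If $K'$ is sufficiently large, then $W_{K'}\to X$ is a good cover whose base has function field $K'$ and whose generic fiber is $A_{K'}$, with a suitable origin.
\end{proposition}

\begin{proof}
All extensions of $K$ are taken inside an algebraic closure $\overline K$. We call a prime divisor of $W_{K'}$ \emph{horizontal} if its valuation is trivial on $K'$, and \emph{vertical} otherwise. A horizontal divisor has a center on $A_{K'}$. By \eqref{star} and Lemma \ref{exceptional}, applied to an abelian scheme over a smooth model of $K'$, this center is a divisor. So the horizontal divisors form a subset of the prime divisors of $A_{K'}$.

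\step{1}{the valuation $v$ of a vertical divisor of $W_{K'}$ is invariant under all translations by $A(K')$.}
Extend $v$ to a valuation $\bar v$ of $\overline K(A)$, and let $\bar w$ be the restriction of $\bar v$ to $\overline K$. Let $\Sigma$ be the set of valuations of $\overline K(A)$ that extend $\bar w$ and whose restriction to $K''(A)$, for every sufficiently large finite extension $K''$, is given by a divisor that is not uniruled over $B$. By \eqref{star} we have $\bar v\in\Sigma$. The group $A(\overline K)$ acts on $\Sigma$. A divisible group acts trivially on any finite set, so it suffices to prove that $\Sigma$ is finite.

A nontrivial restriction of a divisorial valuation is divisorial. Choose a smooth model $S\to B$ of $K'$ on which $v|_{K'}$ is given by a prime divisor $\Delta$. Choose a projective morphism $Y\to S$ with generic fiber $A_{K'}$, such that $Y$ is smooth and the preimage of $\Delta$ has simple normal crossing support. Fix a relatively ample divisor on $Y$, and let $r$ be its degree on the generic fiber.

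Given $K''\supseteq K'$, shrink $S$ around the generic point of $\Delta$ so that its normalization $S''$ in $K''$ is \'etale outside $\Delta$. The normalization $Y''$ of $Y$ in $K''(A)$ is then branched over a normal crossing divisor, so it has quotient singularities. Let $\delta\in S''$ be the center of $\bar w$, a point of codimension one. By Lemma \ref{exceptional}, if $K''$ is large enough, a given element of $\Sigma$ restricts to the valuation of a component of the fiber $Y''_\delta$. This fiber has degree $r$ by flatness, so it has at most $r$ components. Finitely many distinct elements of $\Sigma$ remain distinct on $K''(A)$ for large $K''$. Hence $|\Sigma|\leq r$.

\step{2}{the torsion points of $A(K')$ act on $W_{K'}$ by automorphisms that preserve the pullback of $H$ up to $\Q$-linear equivalence.}
Write $W=W_{K'}$. For a divisor $E$ on $A_{K'}$ let $E_W$ be its birational transform on $W$, in which the components that do not appear on $W$ are omitted. Let $a\in A(K')$ satisfy $ma=0$. By the theorem of the square, $m(t_a^*E-E)$ is the divisor of a function $f$ on $A_{K'}$. The product $f_0=\prod_{j=0}^{m-1}t_{ja}^*f$ has trivial divisor on $A_{K'}$. By Step 1, the function $f^m/f_0$ has order zero along every vertical divisor. Therefore
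\begin{equation}\label{principal}
\operatorname{div}_W(f^m/f_0)=m^2\bigl((t_a^*E)_W-E_W\bigr).
\end{equation}

First let $E$ be the sum of the finitely many prime divisors of $A$ that do not appear on $W_K$. Since $W\to W_K$ is finite, the components of $E_{K'}$ are exactly the prime divisors of $A_{K'}$ that do not appear on $W$. In this case the principal divisor \eqref{principal} is effective, hence zero, and so $t_a^*E$ is supported on $E$. As $K'$ varies, we find that $E$ is stable under all torsion points of $A(\overline K)$. These are Zariski dense, so $E=0$.

It follows that $t_a$ permutes the horizontal divisors of $W$, and it fixes the vertical ones. Thus $t_a$ is an isomorphism in codimension one on $W$. By \eqref{principal} it preserves every Weil divisor up to $\Q$-linear equivalence. Hence it acts on the section ring of a multiple of the pullback of $H$. This divisor is ample, so $t_a$ is an automorphism.

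\step{3}{the map $\rho\colon A\dashrightarrow X$ is a morphism, and $\rho^*H$ is ample.}
The indeterminacy locus of $\rho$ is compatible with extensions of $K$. Over $K'$ it is also the indeterminacy locus of $A_{K'}\dashrightarrow W_{K'}$, because $W_{K'}\to X$ is finite. By Step 2 it is stable under all torsion points, so it is empty. The divisor $\rho^*H$ is nef and big on an abelian variety, hence ample. After enlarging $K$ and changing the origin, we may assume that $\rho^*H$ is symmetric and that the $3$-torsion points are $K$-rational.

\step{4}{let $R\subset K$ be the ring of a divisorial valuation. After a finite extension of $K$, and a corresponding extension $R'$ of $R$, the variety $A$ extends to an abelian scheme over $R'$ on which $\rho$ is a morphism.}
Extend the valuation to $\overline K$, and write $R'$ for its ring in a finite extension $K'$. Let $\sY_{R'}$ be the normalization of $X\times\Spec R'$ in $A_{K'}$, with respect to the finite morphism $A_{K'}\to X\times\Spec K'$. It is normal, flat and projective over $R'$, with generic fiber $A_{K'}$, and the pullback of $H$ is relatively ample. It is also the normalization of $W_{K'}\times\Spec R'$ in $A_{K'}$. By Step 2, the torsion points of $A(K')$ act on $\sY_{R'}$ over $R'$, preserving the class of $H$ up to torsion.

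By Abhyankar's lemma we can choose $K'$ so that the special fiber is reduced, hence geometrically reduced. For any further extension, $\sY_{R'}\otimes_{R'}R''$ is then normal and equals $\sY_{R''}$. Consequently the whole torsion subgroup $\Gamma\simeq(\Q/\Z)^{2g}$ of $A(\overline K)$ acts on the geometric special fiber $Y_0$, which is reduced of pure dimension $g$. We claim that $Y_0$ is smooth.

Let $V$ be an irreducible component of $Y_0$. The divisible group $\Gamma$ preserves $V$. It acts faithfully on $V$: in residue characteristic zero, an automorphism of finite order of a discrete valuation ring is trivial if it fixes the residue field and a uniformizer. The automorphisms of $V$ that preserve the numerical class of $H$ form an algebraic group. Let $P$ be the Zariski closure of $\Gamma$ in this group. Then $P$ is commutative, and it is connected because $\Gamma$ is divisible.

Let $s$ be the dimension of the maximal torus of $P$, and $d$ the dimension of its largest quotient that is an abelian variety. Counting torsion points gives $s+2d\geq 2g$. For a faithful action the stabilizers of points are affine \cite[Section 2.1]{BSU13}, and the stabilizer of a general point has finite intersection with the torus. Hence every orbit has dimension at least $d$, and the general orbit has dimension at least $s+d$. So $s+d\leq g$. The two inequalities give $d=g$, and $V$ is a single $P$-orbit.

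In particular $V$ is smooth and has no nonempty proper closed subset stable under $\Gamma$. So it does not meet the other components of $Y_0$, and the claim follows. Thus $\sY_{R'}$ is a smooth proper model of an abelian variety, and such a model is an abelian scheme \cite[Section 1.4, Proposition 2]{BLR90}.

\step{5}{$A$ extends to an abelian scheme $p\colon\sA_1\to T_1$ over a smooth projective model of $K$, on which $\rho$ is a morphism.}
Choose a smooth projective model $T_1$ of $K$ with morphisms to $B$ and to a projective compactification of $\sM$. By Step 4, the center of any divisorial valuation of $K$ maps into $\sM$, since the polarization and the level structure extend over $R'$. So all of $T_1$ maps into $\sM$. Put $\sA_1=T_1\times_\sM\sU$.

After replacing $T_1$ by a higher smooth model, the closure $Z\subset\sA_1\times X$ of the graph of $\rho$ is flat over $T_1$. Whether a rational map is defined can be checked after a faithfully flat base change. So, by Steps 3 and 4, $Z\to\sA_1$ is an isomorphism over the complement of a closed subset of $T_1$ of codimension at least two. By flatness its exceptional locus has codimension at least two in $Z$. Since $\sA_1$ is smooth, this locus is empty.

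\step{6}{contraction of the base.}
The line bundle $\rho^*H$ is symmetric and ample on all fibers of $p$. By \eqref{class},
\begin{equation}\label{split}
c_1(\rho^*H)=[\theta]+p^*c_1(M),\qquad M=(\rho\circ e)^*H.
\end{equation}
Let $T_1\to T$ be the Stein factorization of $\rho\circ e\colon T_1\to X$. The morphism $T_1\to B$ factors through $T$.

Let $C$ be the normalization of a curve of $T_1$ contracted in $T$. Then $M\cdot C=0$, and $\theta$ vanishes on the torsion multisections over $C$. By \eqref{split}, $\rho$ contracts these multisections. In Betti coordinates over a small disc of $C$, the point $\rho(x,t)$ is therefore independent of $t$ for rational $x$, and so for all $x$. The real linear identification between two nearby fibers thus commutes with their finite morphisms to $X$. These morphisms have the same image and are local biholomorphisms onto it at general points. Hence the identification is holomorphic on an open set, and so everywhere. This shows that $C$ is contracted in $\sM$, and that $\rho$ is constant on the fibers of $\sA_1\times_{T_1}C\to\sU$.

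Any two points of a fiber of $T_1\to T$ are joined by a chain of such curves. By the rigidity lemma, $T_1\to\sM$ factors through $T$, and $\rho$ factors through a morphism $\pi\colon\sA=T\times_\sM\sU\to X$. Since $\rho$ is generically finite, $T_1\to T$ is birational.

Both summands in \eqref{split} are nef. So a curve of $\sA_1$ contracted by $\rho$ has degree zero on $p^*M$, and lies over a point of $T$. As $\pi^*H$ is ample on the fibers of $\sA\to T$, the morphism $\pi$ contracts no curve. Hence $\pi$ is finite, and the normal variety $\sA$ equals $W_K$. For a larger field $K'$, the variety $W_{K'}$ is the pullback of $\sA$ to the normalization of $T$ in $K'$.
\end{proof}

\subsection{Semi-flat metrics}
In this subsection $B$ is a point. We use the following case of \cite[Theorems A and B]{BEGZ10}.

\begin{theorem}\label{MA}
Let $Y$ be a projective manifold of dimension $d$, and $\omega_0$ a smooth closed semipositive $(1,1)$-form with $\int\omega_0^d>0$. Let $\mu$ be a positive measure with bounded density and total mass $\int\omega_0^d$. Then the class of $\omega_0$ contains a unique closed positive current $\omega$ with locally bounded potentials such that $\omega^d=\mu$.
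\end{theorem}

Here $\omega^d$ is the Bedford--Taylor product, which puts no mass on proper analytic subsets.

\begin{lemma}\label{semiflat}
Let $F$ be a normal projective variety that is not uniruled, and $H$ a very ample divisor on $F$. There is a $(1,1)$-current $\omega$ on $F_{\rm reg}$ with the following property. For every good cover $\pi\colon\sA\to F$, with projection $p\colon \sA\to T$, there is a current $\omega_T$ on $T_{\rm reg}$ such that
\[
\pi^*\omega=\theta+p^*\omega_T
\]
on a dense Zariski open subset of $\sA$.
\end{lemma}

\begin{proof}
Let $d=\dim F$, and let $\widetilde F\to F$ be a resolution that is an isomorphism over $F_{\rm reg}$. The canonical class of a non-uniruled projective manifold is pseudoeffective \cite[Corollary 0.3]{BDPP13}. So $K_{\widetilde F}$ has a singular metric with plurisubharmonic local weights $\varphi$. The local expressions $e^{\varphi}|dw_1\wedge\dots\wedge dw_d|^2$ define a measure $\mu$ on $\widetilde F$ with bounded density. We rescale it to have mass $H^d$. Let $\omega$ be the solution of $\omega^d=\mu$ in the class of $H$ given by Theorem \ref{MA}.

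Consider a good cover of relative dimension $g$. We replace $T$ by a resolution, so that $\sA$ is smooth and $\pi$ is generically finite. Let $f\colon\sA\dashrightarrow\widetilde F$ be the induced map. The current $\omega$ has a bounded potential with respect to the Fubini--Study form of $H$, and this form pulls back to a smooth form on $\sA$. Hence $f^*\omega$, defined where $f$ is \'etale, extends to a closed positive current $\omega'$ on $\sA$ in the class of $\pi^*H$, with locally bounded potentials. It satisfies $(\omega')^d=f^*\mu$.

Let $U\subset T$ be a coordinate ball. The form $dz\wedge dt$ trivializes the canonical bundle of $p^{-1}(U)$, and
\[
f^*\mu=e^{\psi}|dz\wedge dt|^2,\qquad \psi=\varphi\circ f+\log|\operatorname{Jac}f|^2 .
\]
The function $\psi$ is plurisubharmonic where $f$ is defined. The indeterminacy locus has codimension at least two, so $\psi$ extends to a plurisubharmonic function on $p^{-1}(U)$. It is then constant on the compact fibers of $p$. Therefore
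\[
f^*\mu=\tbinom dg\,\theta^g\wedge p^*\nu
\]
for a measure $\nu$ on $T$ with bounded density.

The divisor $M=(\pi\circ e)^*H$ is big and base point free. The mass of $f^*\mu$ is $(\pi^*H)^d$, so by \eqref{class} the mass of $\nu$ is $M^{d-g}$. Theorem \ref{MA} gives a current $\omega_T$ in the class of $M$, with locally bounded potentials, such that $\omega_T^{d-g}=\nu$. If $T$ is a point we put $\omega_T=0$. The closed positive current $\theta+p^*\omega_T$ lies in the class of $\pi^*H$ and has locally bounded potentials. Since $\theta^{g+1}=0$ and $\dim T=d-g$, we have
\[
(\theta+p^*\omega_T)^d=\tbinom dg\,\theta^g\wedge p^*\omega_T^{d-g}=f^*\mu .
\]
By uniqueness in Theorem \ref{MA}, it equals $\omega'$.
\end{proof}

\begin{proposition}\label{constant}
Let $F$ be a normal projective variety that is not uniruled. For $i=1,2$ let $\pi_i\colon\sA_i\to F$ be good covers for the same $H$, with projections $p_i\colon\sA_i\to T_i$ and classifying morphisms $c_i$. Let $q_i\colon Z\to\sA_i$ be finite surjective morphisms from a variety $Z$ such that $\pi_1q_1=\pi_2q_2$. Then $c_2p_2q_2$ is constant on each component of a general fiber of $p_1q_1$.
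\end{proposition}

\begin{proof}
We replace $Z$ by a smooth dense open subset that lies over the smooth loci of the $T_i$, on which the $q_i$ are \'etale and both identities given by Lemma \ref{semiflat} hold. We omit the pullbacks by $q_i$ from the notation. On $Z$ we have
\begin{equation}\label{twoforms}
\theta_1+p_1^*\omega_{T_1}=\theta_2+p_2^*\omega_{T_2}.
\end{equation}

Let $\mathbb V$ be the local system on $Z$ formed by the first real homology groups of the fibers of $p_2$. A local section $\eta$ of $\mathbb V$ is a real vector field, tangent to the fibers of $p_2$, with constant coefficients in the Betti coordinates of $\sA_2$. Its $(1,0)$-part $\eta'$ is holomorphic. We have $\iota_\eta\theta_2=d\beta$, where $\beta$ is a real linear combination of these Betti coordinates. The map $\eta\mapsto d\beta$ embeds $\mathbb V$ in the sheaf of real analytic $1$-forms on $Z$.

Fix $o\in Z$ and a germ $\eta$ at $o$. Near $o$ we use the coordinates $(z,t)$ of $\sA_1$, with the notation of \eqref{betti} for $\sA_1$. Evaluate \eqref{twoforms} on the smooth vector fields $\eta'$ and $\partial/\partial\bar z_k$. The first is tangent to the fibers of $p_2$ and the second to the fibers of $p_1$, so neither of the currents $\omega_{T_i}$ contributes. We obtain
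\[
\frac{\partial\beta}{\partial\bar z_k}
=\theta_1\Bigl(\eta',\frac{\partial}{\partial\bar z_k}\Bigr)
=i\sum_j h_{jk}(t)\Bigl(\eta'(z_j)-\sum_l\eta'(\Pi_{jl})\,x_l\Bigr).
\]
The functions $\eta'(z_j)$ and $\eta'(\Pi_{jl})$ are holomorphic, and $x_l$ is $\R$-linear in $z$. So all derivatives of $\beta$ of order three in the variables $\bar z$ vanish. Since $\beta$ is real, the same holds in the variables $z$. Hence $\beta$ is a polynomial of degree at most four in $(z,\bar z)$, with coefficients real analytic in $t$. In particular, for a small ball $U$ around $t_0=p_1q_1(o)$, the germ $d\beta$ extends to a real analytic form on the whole universal cover of $p_1^{-1}(U)$.

Let $Z_0$ be the connected component through $o$ of the fiber of $p_1q_1$. Let $\gamma$ be a loop in $Z_0$ based at $o$ whose image in $p_1^{-1}(t_0)$ is null-homotopic. This image lifts to a closed loop in the universal cover. So the analytic continuation of $d\beta$ along $\gamma$ returns to $d\beta$, which means that the monodromy of $\gamma$ fixes $\eta$. Thus the monodromy group of $\mathbb V$ on $Z_0$ is a subquotient of the fundamental group of $p_1^{-1}(t_0)$, and it is abelian.

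For a smooth projective family over a smooth algebraic variety, the identity component of the Zariski closure of the monodromy group is semisimple \cite[Corollaire 4.2.9]{Del71}. So our monodromy group is finite. On a finite \'etale cover of $Z_0$, the period map of $\sA_2$ is then a holomorphic map from a quasi-projective variety to a bounded domain. Such a map is constant.
\end{proof}

\subsection{Proof of Theorem \ref{structure}}
We need Miyaoka's generic semipositivity theorem \cite[Corollary 8.6]{Miy87}: if a normal projective variety $F$ is not uniruled, then $\Omega_F|_C$ is nef for a general complete intersection curve $C$ of sufficiently large multiples of an ample divisor. If $F$ is a curve we take $C=F$.

\begin{proof}[Proof of Theorem \ref{structure}]
If $X$ is not swept out over $B$ by abelian varieties, we take $X'=T=X$. Otherwise let $h\geq1$ be the largest dimension of abelian varieties that sweep out $X$ over $B$. By Proposition \ref{goodcover} there is a good cover $\pi_0\colon\sA_0\to X$, with projection $p_0\colon\sA_0\to T_0$ of relative dimension $h$ and classifying morphism $c_0$. Step 2 below adapts the main argument of \cite{HKP06}.

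\step{1}{vector fields on the Galois closure.}
Let $\varpi\colon W\to X$ be the Galois closure of $\pi_0$, with group $G$, and let $q\colon W\to\sA_0$ be the natural map. Let $W\to S$ be the Stein factorization of
\[
\bigl(\phi\varpi,\ (c_0p_0q\gamma)_{\gamma\in G}\bigr)\colon W\longrightarrow B\times\sM^{G}.
\]
The group $G$ acts on $S$ over $B$, and $W\to S$ is equivariant. Put $k=\C(S)$.

Trivialize the Lie algebra of $\sU$ over a dense open subset of $c_0(T_0)$. This gives vector fields $v_1,\dots,v_h$, regular on the preimage of that open subset in $\sA_0$, which span the relative tangent bundle of $p_0$ there. We regard them as derivations of $\C(W)$.

We claim that each $v_i$ kills $k$. Let $Z$ be a component of the fiber of $W$ over a very general point $b\in B$. Its image $F\subseteq X$ is a component of $\phi^{-1}(b)$. It is normal, and it is not uniruled by \eqref{star}. For $\gamma\in G$, the varieties $q(Z)$ and $q\gamma(Z)$ are components of the fiber of $\sA_0$ over $b$, and they are good covers of $F$. By Proposition \ref{constant}, the morphism $c_0p_0q\gamma$ is locally constant on the general fibers of $p_0q|_Z$. The varieties $Z$ are Zariski dense in $W$. So $v_i$ kills all rational functions pulled back by the maps $c_0p_0q\gamma$. It also kills $\C(B)$. Since $k$ is algebraic over the field that these functions generate, the claim follows.

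\step{2}{if $\gamma\in G$ fixes pointwise a prime divisor $D\subset W$ dominating $S$, then $\gamma$ fixes every $v_i$.}
Such an element acts trivially on $S$. Over a dense open subset of $S$, the derivation $v=v_i$ defines a regular homomorphism $\varpi^*\Omega_X\to\Oh_W$. So does $v'=\gamma^*\circ v\circ(\gamma^*)^{-1}-v$. For a local function $f$ on $X$ we have $v'(f)=\gamma^*(vf)-vf$, so the homomorphism $v'$ vanishes along $D$.

Let $s\in S$ be very general. The fiber $W_s$ is a normal variety of dimension at least $h$, and $D_s$ is a nonzero divisor on it. Moreover $W_s$ is finite over a component $F$ of a very general fiber of $X\to S/G$. The variety $F$ is normal, and it is not uniruled because $\phi$ factors through $S/G$. Since $v'$ kills $k$, it restricts to a homomorphism $\varpi^*\Omega_F\to\Oh_{W_s}$ that vanishes along $D_s$.

Let $C\subseteq F$ be a curve as in Miyaoka's theorem. Its preimage in $W_s$ is irreducible by Bertini's theorem, and it meets $D_s$ because it is cut out by ample divisors. On the normalization of this preimage, $v'$ maps a nef vector bundle to a line bundle of negative degree. So $v'$ is zero there. These curves are Zariski dense in $W$, and therefore $v'=0$.

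\step{3}{there is a good cover $\sA\to X$ of relative dimension $h$ that is Galois, and whose Galois group preserves the function field of the base.}
Let $N\subseteq G$ be the normal subgroup generated by the elements considered in Step 2, and put $Y=W/N$. There is a morphism $Y\to S$ with connected fibers, and $Y\to X$ is \'etale at the generic point of every divisor that dominates $S$. By Step 2 the $v_i$ are $k$-derivations of $\C(Y)$, and by \'etaleness they are regular in codimension one on the generic fiber $Y_k$. As $Y_k$ is normal, they are global vector fields on it. So they belong to the Lie algebra of $P=\Aut^0(Y_k)$.

The variety $Y_k$ is not geometrically uniruled, so $P$ is an abelian variety by Chevalley's theorem. Let $K=\C(Y)^P$. This field contains $k$. It is the common kernel of the global vector fields on $Y_k$, so it is stable under $G$. By Rosenlicht's theorem on rational quotients, $\C(Y)$ is the function field of a torsor under a quotient $A$ of $P_K$. The $v_i$ are linearly independent over $\C(Y)$, so $\dim A\geq h$.

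Let $K'\supseteq K$ be a sufficiently large finite Galois extension of $K^G$. The torsor is trivial over $K'$, so the compositum $\C(Y)K'$ is $K'(A)$. By Proposition \ref{goodcover}, the normalization of $X$ in this field is a good cover $\pi\colon\sA\to X$, with projection $p\colon\sA\to T'$ and $\C(T')=K'$. Its relative dimension is $h$ by maximality. Since $K^G\subseteq\C(X)$, both $\C(Y)$ and $\C(X)K'$ are Galois over $\C(X)$. Hence $\pi$ is Galois, and its group $G'$ preserves $K'$.

\step{4}{construction of $X'$ and $T$.}
The group $G'$ acts regularly on $T'$, an element $\gamma$ acting by $p\circ\gamma\circ e$. Let $\gamma\in G'$ be a nontrivial element that fixes a prime divisor $D\subset\sA$ pointwise.

Suppose that $D$ dominates $T'$. Then $\gamma$ acts trivially on $T'$. On a general fiber, with origin chosen on $D$, the endomorphism $\gamma-1$ has a kernel of codimension one, so its image is an elliptic curve $E$. The element $\gamma$ preserves each coset of $E$. Having finite order, it acts on the coset with nontrivial derivative, so the quotient is $\Proj^1$. Then $X$ is uniruled over $B$, against \eqref{star}.

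Hence $D$ is the preimage of a divisor of $T'$, and $\gamma$ fixes some fiber of $p$ pointwise. Let $\sigma$ be the image of the zero section under $\gamma$. Since $\gamma$ preserves $\pi^*H$, this bundle is symmetric on each fiber about both $0$ and $\sigma$. So $2\sigma$ lies in the kernel of the polarization, and $\sigma$ is a torsion section. It meets the zero section, and distinct torsion sections are disjoint. Hence $\sigma=0$, and $\gamma$ respects the group structure of the fibers. It permutes the $3$-torsion sections and fixes a point on each, so it preserves each of them. Therefore the classifying morphisms $T'\to\sM$ and $\sA\to\sU$ are invariant under $\gamma$.

Let $N'\subseteq G'$ be the normal subgroup generated by all such $\gamma$. It acts on $\sA=T'\times_\sM\sU$ through the first factor. Put $T=T'/N'$ and $X'=\sA/N'$. Since $\sU\to\sM$ is flat, $X'=T\times_\sM\sU$. This is an abelian scheme of relative dimension $h$, and $T$ maps to $B$. The group $N'$ contains the inertia group of every prime divisor of $\sA$. So the Galois cover $X'\to X$ is quasi-\'etale.

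\step{5}{proof of (1).}
By Remark \ref{moduli}, the family $X'\to T$ becomes a product over the normalization of any rational curve in $T$. If $T$, or a prime divisor of $T$, were uniruled over $B$, then so would be its preimage in $X'$. Hence $T\to B$ satisfies \eqref{star}.

Suppose that $T$ is swept out over $B$ by abelian varieties. Proposition \ref{goodcover} gives a finite surjective morphism $\sA_1\to T$ over $B$, where $\sA_1\to T_1$ is an abelian scheme of positive relative dimension. By Remark \ref{moduli} the composition $\sA_1\to T\to\sM$ is constant on the fibers, so it factors through $T_1$. Then $X'\times_T\sA_1$ is a product of two abelian schemes over $T_1$. It has relative dimension greater than $h$, and it is finite and surjective over $X$. This contradicts the choice of $h$.

\step{6}{proof of (2).}
By Proposition \ref{goodcover} there is a good cover $\sA_2\to X$ of relative dimension $g$, with base $T_2$. Let $\Omega$ be an algebraic closure of $\C(T_2)$. The normalization of a dominant component of $\sA_2\times_XX'$ is quasi-\'etale over $\sA_2$. By purity of the branch locus it is \'etale over the smooth locus of $\sA_2$. So a component $A'$ of its fiber over $\Spec\Omega$ is an abelian variety of dimension $g$. The morphism $A'\to X'_\Omega$ is finite, and $A'\to X'$ is dominant.

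Any morphism from an abelian variety to a projective variety is the quotient by an abelian subvariety followed by a finite morphism. For $A'\to T_\Omega$ this quotient must be zero, since otherwise it would spread out to a family contradicting (1). So $A'$ maps finitely into the fiber of $X'$ over an $\Omega$-point of $T$, and this point lies over the generic point of $T$. The image is a translate of an abelian subvariety of dimension $g$. Every abelian subvariety of this fiber is defined over the algebraic closure of $\C(T)$, and the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
It remains to see which abelian schemes can have vanishing augmented irregularity.

\begin{lemma}\label{irregular}
Let $X'\to T$ be a polarized abelian scheme of positive relative dimension over a normal projective variety, with a level three structure and classifying morphism $c$. Suppose that $\tilde q(X')=0$. Then $\dim c(T)\geq2$, and the geometric generic fiber has no abelian subvariety of dimension one or two.
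\end{lemma}

\begin{proof}
Let $A_0$ be a nonzero abelian subvariety of the geometric generic fiber, possibly the whole fiber. By Poincar\'e's reducibility theorem it is the image of an endomorphism. An endomorphism is determined by its action on torsion points, and the Galois group of $\C(T)$ acts on these through the algebraic fundamental group of $T$. So we may assume, after a finite \'etale base change, that the endomorphism is defined over $\C(T)$. It extends over the normal base $T$ \cite[Proposition I.2.7]{FC90}. Its image is a polarized abelian scheme $\sA_0\to T$, which is a quotient of $X'$. We give it a level three structure, and let $c_0$ be its classifying morphism.

If $c_0(T)$ is a point, then $\sA_0$ is a product and $X'$ surjects onto a nonzero abelian variety. If $c_0(T)$ is a curve, its normalization has genus at least two by Remark \ref{moduli}, and $X'$ surjects onto it. In both cases $X'$ has a nonconstant morphism to an abelian variety. Then $\operatorname{Pic}^0(X')\neq0$, against $\tilde q(X')=0$. Hence $\dim c_0(T)\geq2$. This proves the first assertion, and it excludes $\dim A_0=1$.

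The moduli spaces of abelian surfaces contain no complete surface; we recall the argument from \cite{vdG99}. Suppose that $\dim A_0=2$, and let $\mathbb E$ be the Hodge bundle of $\sA_0$ on a resolution of $T$. The bundle $\mathbb E\oplus\mathbb E^\vee$ is smoothly isomorphic to a flat bundle, so $c_1(\mathbb E)^2=2c_2(\mathbb E)$ in rational cohomology. Translation by a $3$-torsion section acts trivially on rational cohomology, because it does so on the image of the isomorphism $[3]^*$. So the zero section is cohomologous to a section disjoint from it, and the top Chern class of its normal bundle $\mathbb E^\vee$ vanishes. Thus $(c_0^*\lambda)^2=0$. As $\lambda$ is ample, $\dim c_0(T)\leq1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there is no divisor as in the first assertion, so that \eqref{star} holds. A component of the geometric generic fiber of $\phi$ is then neither uniruled nor of general type. So it is a curve of genus one, or a surface of Kodaira dimension zero or one. Such a surface is birational to an abelian surface or is covered by curves of geometric genus one. This follows from the Enriques classification together with, for K3 surfaces, the theorem of Bogomolov and Mumford \cite[Corollary 13.2.2]{Huy16}.

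Hence $X$ is swept out over $B$ by abelian varieties of dimension one or two. Let $X'\to T$ be as in Theorem \ref{structure}. Its geometric generic fiber has an abelian subvariety of dimension one or two. Since $X'\to X$ is quasi-\'etale, $\tilde q(X')=0$. This contradicts Lemma \ref{irregular}. The second assertion is proved in Example \ref{example}.
\end{proof}

\begin{example}\label{example}
Let $b\geq2$ and $g=n-b\geq3$. Let $\Gamma\subset\operatorname{Sp}_{2g}(\Z)$ be the principal congruence subgroup of level three, and $\sM^\circ$ the quotient of the Siegel space by $\Gamma$. This is a smooth variety with fundamental group $\Gamma$. The boundary of its Satake compactification has codimension $g\geq3$. So a general surface $S$ cut out by very ample divisors on the compactification is smooth, projective and contained in $\sM^\circ$. A general hyperplane section of a smooth quasi-projective variety of dimension at least three has the same fundamental group \cite[Part II, Theorem 1.2]{GM88}. Hence $\pi_1(S)=\Gamma$.

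Let $B=S\times\Proj^{b-2}$, and let $\phi\colon X\to B$ be the pullback of the universal abelian scheme. Then $X$ is a projective manifold of dimension $n$, we have $K_X\sim\phi^*(K_B+\lambda)$, and no fiber of $\phi$ contains a rational curve.

We have $\pi_1(X)=\Z^{2g}\rtimes\Gamma$. Any subgroup of finite index contains a group $m\Z^{2g}\rtimes\Gamma'$, with $m\geq1$ and $\Gamma'$ of finite index in $\operatorname{Sp}_{2g}(\Z)$. The group $\Gamma'$ has finite abelianization, by Kazhdan's property (T) \cite[Chapter 1]{BHV08}. It is Zariski dense in $\operatorname{Sp}_{2g}$, so its coinvariants in $\Q^{2g}$ vanish. Hence every finite \'etale cover of $X$ has first Betti number zero. Quasi-\'etale covers of a manifold are \'etale, so $\tilde q(X)=0$.
\end{example}

\section{Fibrations of higher relative dimension}\label{higher}

Example \ref{example} shows that case (1) of Theorem \ref{anydim} lists all pairs $(g,n)$ for which no further hypothesis is needed. In the example the fibers vary in moduli over a surface. Conditions on the canonical class prevent this.

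\subsection{Preliminary results}
We use the cone theorem for a projective log canonical variety $T$ \cite[Theorem 1.1]{Fuj11}: the cone $\overline{NE}(T)$ is generated by its part where $K_T\geq0$ and by classes of rational curves.

\begin{lemma}\label{antinef}
Let $p\colon F\to T$ be a polarized abelian scheme with level three structure over a normal projective variety. If $F$ is log canonical and $-K_F$ is nef, then the classifying morphism $c$ is constant.
\end{lemma}

\begin{proof}
Since $p$ is smooth and surjective, $T$ is log canonical, and we have $K_F\sim p^*(K_T+c^*\lambda)$. So $-(K_T+c^*\lambda)$ is nef. It follows that $c^*\lambda\leq0$ on the part of $\overline{NE}(T)$ where $K_T\geq0$. By Remark \ref{moduli}, $c^*\lambda$ vanishes on rational curves. By the cone theorem it has nonpositive degree on every curve. Since $\lambda$ is ample, $c$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{anydim}}
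We compare each hypothesis with the abelian scheme of Theorem \ref{structure}.

\begin{proof}[Proof of Theorem \ref{anydim}]
Suppose that the conclusion fails, and let $X'\to T$ be the abelian scheme constructed in the proof of Theorem \ref{structure}, with classifying morphism $c$. Its geometric generic fiber has an abelian subvariety of dimension $g$, and $\tilde q(X')=0$. By Lemma \ref{irregular},
\[
g\geq3\qquad\text{and}\qquad n-g\geq\dim T\geq\dim c(T)\geq2 .
\]
This settles case (1).

The compositions of the multiplication maps $[m]\colon X'\to X'$ with $X'\to X$ are quasi-\'etale covers of unbounded degree. By purity they are \'etale over $X_{\rm reg}$. This settles case (2).

Being log canonical with nef anticanonical class is inherited by quasi-\'etale covers \cite[Proposition 5.20]{KM98}. So in case (3), Lemma \ref{antinef} shows that $c$ is constant, a contradiction. In case (4), the components of a general fiber of $X'\to B$ are quasi-\'etale covers of the components of the fiber of $\phi$. By Lemma \ref{antinef}, $c$ is constant on the components of a general fiber of $T\to B$. Hence $\dim c(T)\leq\dim B=1$, again a contradiction.
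\end{proof}

\subsection{Trivial canonical bundle}
As in \cite{Ane18}, we call a log terminal projective variety $F$ a \emph{Calabi--Yau variety} if $K_F\equiv0$ and $\tilde q(F)=0$. The following statement extends \cite[Theorem 0.2]{Ane18} from fibrations in curves to arbitrary fibrations.

\begin{corollary}\label{CY}
Let $X$ be a log terminal projective variety of dimension $n\geq 2$ with $\tilde q(X)=0$. Let $\phi\colon X\to B$ be a surjective morphism with connected fibers, with $B$ normal and $\dim B<n$, and let $F$ be a very general fiber. Suppose that $K_X\equiv0$, or that $B$ is a curve and $K_F\equiv0$. Then either some prime divisor of $X$ is covered by rational curves contracted by $\phi$, or $F$ is a Calabi--Yau variety of dimension at least three without uniruled divisors.
\end{corollary}

\begin{proof}
The fiber $F$ is log terminal and $K_F\equiv0$, so it is not of general type. If $\dim F\leq2$, Theorem \ref{main} applies. If $\tilde q(F)>0$, then $F$ has a quasi-\'etale cover $A\times Y$ with $A$ an abelian variety of dimension $\tilde q(F)$ \cite[Theorem B]{GGK19}. So $X$ is swept out over $B$ by abelian varieties, and case (3) or (4) of Theorem \ref{anydim} applies. Finally, if $F$ contains a uniruled divisor, then so does the geometric generic fiber. The closure of its image in $X$ is a divisor that is uniruled over $B$.
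\end{proof}

\begin{remark}
Consider the statement of \cite[Theorem 0.1]{Ane18} for a base of any dimension less than $n$. By Theorem \ref{main} it is true for $\dim B\geq n-2$ and false for $2\leq\dim B\leq n-3$. For $\dim B\leq1$, Corollary \ref{CY} shows that it can fail only if the very general fiber is a Calabi--Yau variety without uniruled divisors. Conversely, such a variety and its product with $\Proj^1$ would be counterexamples. We do not decide whether one exists. Clemens' conjecture predicts that a very general quintic threefold is an example; see \cite{Voi04}.
\end{remark}

\end{document}
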